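\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TkStar}{T_{\kappa}\star 1}
\newcommand{\cf}{\operatorname{cf}}
\renewcommand{\leq}{\leqslant}
\let\setminus=\smallsetminus

\title[A short proof for uncountable edge-connectivity]{A short proof of the
unavoidable minor theorem for uncountable edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitz, Real and Schaut proved that if $\kappa$ is an uncountable cardinal, then
the $\kappa$--regular tree with an added apex vertex is a minor of every
$\kappa$--edge-connected graph. We give a short and elementary proof, for
regular and singular $\kappa$. It shows that the same minor already occurs in
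every $2$--connected graph of minimum degree at least $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Which minors are forced by large connectivity in an infinite graph? For
vertex-connectivity, the classical answers are complete bipartite graphs.
Dirac~\cite{Dirac} found a subdivided $K_{2,\kappa}$ in every $2$--connected
graph of uncountable regular order $\kappa$, and Halin~\cite{Halin} extended
this to $K_{k,\kappa}$ in $k$--connected graphs.

Our graphs are simple, and our terminology is that of~\cite{Diestel}. Connected
sets of vertices are non-empty. A \emph{minor embedding} of $H$ in $G$ assigns
disjoint connected \emph{branch sets} in $G$ to the vertices of $H$, so that
adjacent vertices receive sets joined by an edge. A graph with at least two
vertices is \emph{$\kappa$--edge-connected} if it cannot be disconnected by
deleting fewer than $\kappa$ edges. We write $T_\kappa$ for the rooted tree in
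which each node has $\kappa$ successors, and $\TkStar$ for $T_\kappa$ together
with one further vertex, the \emph{apex}, joined to every node.

For edge-connectivity, Kurkofka~\cite{Kurkofka} proved that every
$\aleph_0$--edge-connected graph has the Farey graph or $T_{\aleph_0}\star1$ as
a minor, and asked what happens for uncountable cardinals. Pitz, Real and
Schaut recently gave the answer.

\begin{theorem}[{\cite[Theorem~1.1]{PRS}}]\label{thm:edge}
If $\kappa$ is an uncountable cardinal, then $\TkStar$ is a minor of every
$\kappa$--edge-connected graph.
\end{theorem}

Their proof, the only one we know of, uses ordinal ranks to build a normal
partition tree of transfinite height. For singular $\kappa$ it continues with a
long analysis of the chains and antichains of that tree. We give a direct proof
that needs only blocks, Menger's theorem for two paths, and the
$\Delta$--system lemma. The simplification comes from proving a stronger
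statement, in which edge-connectivity no longer appears:

\begin{theorem}\label{thm:main}
If $\kappa$ is an uncountable cardinal, then $\TkStar$ is a minor of every
$2$--connected graph of minimum degree at least $\kappa$.
\end{theorem}

\subsection{Proof sketch and overview}

Section~\ref{sec:reduction} deduces Theorem~\ref{thm:edge} from
Theorem~\ref{thm:main}. To prove the latter, we consider \emph{regions}:
connected sets with fewer than $\kappa$ neighbors. If a set of fewer than
$\kappa$ vertices sends an edge to every region inside some given region, then
$\TkStar$ can be built greedily. If not, then every region contains many
disjoint $2$--connected subgraphs, each of which contains a region again. This
is shown in Section~\ref{sec:regions}.

In Section~\ref{sec:construction} we link two given vertices to each of these
subgraphs by two disjoint paths. The $\Delta$--system lemma selects many of
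these pairs of paths so that the first paths form one connected set and the
second paths form another, disjoint from it. Repeating this inside each of the
subgraphs produces two parallel copies of $T_\kappa$, and one of them is
contracted to the apex.

Several ideas come from earlier work. The opening case distinction, whether the
apex can be given a branch set of size less than $\kappa$, is that
of~\cite{PRS}, and Lemma~\ref{lem:avoid} is a rank-free counterpart of the
recursion in \cite[Section~3]{PRS}. Reaching a singular cardinal in two rounds,
as in Lemma~\ref{lem:split}, also follows \cite[Section~6]{PRS}. Two parallel
trees appear in Kurkofka's proof of the countable case~\cite{Kurkofka}. Our
regions are the analog for $\kappa$ of the regions with finite boundary
in~\cite{DiestelForcing}, and the linking step is a rooted variant of Dirac's
theorem. No result from these papers is used in the proof.

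\section{A reduction to $2$--connected graphs}\label{sec:reduction}

Recall that a \emph{block} of a graph is a maximal connected subgraph without a
cutvertex. Blocks are induced subgraphs, and those with more than two vertices
are $2$--connected. Every edge lies in exactly one block, as does every vertex
that is not a cutvertex. A path between two vertices of a block stays in that
block.

\begin{proof}[Proof of Theorem~\ref{thm:edge} from Theorem~\ref{thm:main}]
Let $G$ be $\kappa$--edge-connected, and let $H$ be the block of some edge of
$G$. Every path in $G$ between two vertices of $H$ lies in $H$, so $H$ is
$\kappa$--edge-connected as well. Hence $H$ has minimum degree at least
$\kappa$. In particular it has more than two vertices, so it is
$2$--connected, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\begin{example}[The hypotheses of Theorem~\ref{thm:main}]
The Cartesian product of $T_\kappa$ with $K_2$ satisfies these hypotheses,
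although it has edge cuts of size two. The graphs $T_\kappa$ and
$K_{2,\kappa}$ show that neither the $2$--connectivity nor the degree condition
can be omitted. For $\kappa=\aleph_0$ the Farey graph is a counterexample, by
\cite[Section~3]{Kurkofka}.
\end{example}

\section{Regions and their $2$--connected subgraphs}\label{sec:regions}

For the rest of the paper, fix an uncountable cardinal $\kappa$ and suppose,
for a contradiction, that
\begin{center}
\emph{$G$ is a $2$--connected graph of minimum degree at least $\kappa$ with no
$\TkStar$ minor.}
\end{center}
For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a
neighbor in $X$, and put $N[X]=X\cup N(X)$. By the \emph{components} of $X$ we
mean the vertex sets of the components of $G[X]$. A set is \emph{small} if it
has size less than $\kappa$. A \emph{region} is a connected set
$C\subseteq V(G)$ for which $N(C)$ is small; for instance, $V(G)$ is a region.
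We use three simple facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $C$ is a region and $X$ is small, then every vertex of $C$
has a neighbor in $C\setminus X$, and every component of $C\setminus X$ is a
region. In particular, regions are not small.
\item\label{R2} A connected set that avoids $N(D)$ is contained in $D$ or
disjoint from $D$.
\item\label{R3} Every small subset of a connected set $C$ lies in a small
connected subset of $C$.
\end{enumerate}

For \ref{R1}, note that the small set $N(C)\cup X$ cannot contain all the
neighbors of a vertex, but does contain the neighborhood of each component of
$C\setminus X$. Fact \ref{R2} is immediate. For \ref{R3}, join a fixed vertex
of $C$ to each vertex of the subset by a path in $C$; a union of fewer than
$\kappa$ finite sets is small.

\begin{lemma}\label{lem:avoid}
For every region $C$ and every small $X\subseteq V(G)$, there is a region
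$D\subseteq C$ with $N[D]\cap X=\emptyset$.
\end{lemma}

\begin{proof}
By \ref{R3} we may enlarge $X$ so that it is connected, and by \ref{R1} we may
then shrink $C$ so that it avoids $X$. Suppose that every region contained in
$C$ meets $N(X)$.

List the nodes of $T_\kappa$ as $(t_i)_{i<\kappa}$, each after its predecessor.
This is possible because every node has only finitely many nodes below it. We
recursively choose disjoint finite connected sets $B_i\subseteq C$. At step
$i$, the set $Y=\bigcup_{j<i}B_j$ is small. If $i=0$, pick any $w\in C$.
Otherwise let $t_j$ be the predecessor of $t_i$, and use \ref{R1} to pick
$w\in C\setminus Y$ with a neighbor in $B_j$. The component of $C\setminus Y$
containing $w$ is a region, so it contains a path from $w$ to $N(X)$. Let $B_i$
be the vertex set of this path.

The sets $B_i$, with $X$ as the branch set of the apex, form a minor embedding
of $\TkStar$ in $G$, a contradiction.
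\end{proof}

Call a set $K\subseteq V(G)$ a \emph{core} if $G[K]$ is $2$--connected and $K$
contains a region. Thus $V(G)$ is a core. The next two lemmas show that every
core contains many disjoint cores.

\begin{lemma}\label{lem:core}
Every region contains a core.
\end{lemma}

\begin{proof}
Let $C$ be a region. Lemma~\ref{lem:avoid}, applied with $X=N(C)$, gives a
region $D$ with $N[D]\subseteq C$. By \ref{R3} there is a small connected set
$Y$ with $N(D)\subseteq Y\subseteq C$. Put $H=G[D\cup Y]$.

A path in $G$ from a vertex of $D$ to $Y$ stays in $H$ up to its first vertex
in $Y$. Since $G$ is $2$--connected and $Y$ is connected, it follows that $H$
is connected, and that $H-z$ is connected for every $z\in D\setminus Y$.

Let $D'$ be a component of $D\setminus Y$, which is a region by \ref{R1}. No
vertex of $D'$ is a cutvertex of $H$, so each lies in a unique block of $H$.
Adjacent vertices share a block, so all of $D'$ lies in one block. This block
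is infinite and hence $2$--connected, and its vertex set is the desired core.
\end{proof}

\begin{lemma}\label{lem:many}
For every regular cardinal $\lambda\leq\kappa$, every region contains $\lambda$
disjoint regions.
\end{lemma}

\begin{proof}
Let $C$ be a region. Suppose first that $\kappa$ is regular. Fix $v\in C$, and
let $\mathcal D$ be a maximal family of disjoint regions $D\subseteq C$ with
$v\notin N[D]$. We claim that $\mathcal D$ is not small. Otherwise
$Z=\bigcup_{D\in\mathcal D}N(D)$ is small, so by \ref{R1} the vertex $v$ has a
neighbor $w\in C\setminus Z$. No member of $\mathcal D$ contains $w$. By
\ref{R2}, the component $C'$ of $C\setminus Z$ containing $w$ is therefore
disjoint from all members of $\mathcal D$. But $C'$ is a region, so by
Lemma~\ref{lem:avoid} it contains a region $D'$ with $v\notin N[D']$. This
contradicts the maximality of $\mathcal D$.

Now suppose that $\kappa$ is singular. Then $\lambda<\kappa$, and we may assume
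that $\lambda>\cf(\kappa)$. Using Lemma~\ref{lem:avoid}, recursively choose
regions $D_i\subseteq C$ and vertices $v_i\in D_i$ for $i<\lambda$ such that
\[
v_j\notin N[D_i]\quad\text{whenever } j<i.
\]
As $\lambda$ is regular and exceeds $\cf(\kappa)$, there is a cardinal
$\mu<\kappa$ for which $I=\{i<\lambda\colon |N(D_i)|\leq\mu\}$ has size
$\lambda$. The set $Z=\bigcup_{i\in I}N(D_i)$ has size at most
$\lambda\cdot\mu<\kappa$. For $i\in I$, use \ref{R1} to pick a neighbor
$w_i\in D_i\setminus Z$ of $v_i$, and let $C_i$ be the component of
$C\setminus Z$ containing $w_i$. Then $C_i\subseteq D_i$ by \ref{R2}. For $j<i$
in $I$ we have $w_j\notin D_i$, because $w_j$ is adjacent to $v_j$. So the
$C_i$ are distinct components of $C\setminus Z$, and hence are $\lambda$
disjoint regions.
\end{proof}

\section{Constructing the tree and its apex}\label{sec:construction}

We need two standard results. The first is Menger's theorem for two paths,
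which holds in infinite graphs \cite[Section~8.4]{Diestel}: in a
$2$--connected graph, any two sets of at least two vertices are joined by two
disjoint paths. The second is the $\Delta$--system lemma
\cite[Section~III.2]{Kunen}: if $\lambda$ is an uncountable regular cardinal,
then every family of $\lambda$ finite sets, repetitions allowed, has a
subfamily of size $\lambda$ in which any two members have the same
intersection. We use it through the following consequence, familiar from the
chain condition for Cohen forcing.

\begin{lemma}\label{lem:delta}
Let $|I|=\lambda$ be uncountable and regular. For each $i\in I$, let $A_i$ and
$B_i$ be disjoint finite sets. Then there is a set $I'\subseteq I$ of size
$\lambda$ such that $A_i\cap B_j=\emptyset$ for all $i,j\in I'$.
\end{lemma}

\begin{proof}
Choose $I'$ of size $\lambda$ so that any two of the sets $A_i\cup B_i$ with
$i\in I'$ intersect in the same finite set $R$. Shrinking $I'$, we may assume
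that $A_i\cap R$ does not depend on $i\in I'$. For distinct $i,j\in I'$ we then
have $A_i\cap B_j=A_i\cap R\cap B_j\subseteq A_j\cap B_j=\emptyset$.
\end{proof}

A \emph{rooted core} is a triple $(K,a,b)$, where $K$ is a core and $a,b\in K$
are distinct. A \emph{$\lambda$--splitting} of $(K,a,b)$ consists of
\begin{itemize}
\item disjoint connected sets $A,B\subseteq K$ with $a\in A$ and $b\in B$, and
\item $\lambda$ rooted cores $(K_i,a_i,b_i)$, its \emph{parts}, such that the
$K_i$ are disjoint subsets of $K\setminus(A\cup B)$, with $a_i\in N(A)$ and
$b_i\in N(B)$ for all $i$.
\end{itemize}

\begin{lemma}\label{lem:split}
Every rooted core has a $\kappa$--splitting.
\end{lemma}

\begin{proof}
We first show that every rooted core $(K,a,b)$ has a $\lambda$--splitting for
every uncountable regular $\lambda\leq\kappa$. By Lemmas~\ref{lem:many}
and~\ref{lem:core}, there are disjoint cores $K_i\subseteq K$ for $i<\lambda$.
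After discarding at most two of them, we may assume that none contains $a$ or
$b$. By Menger's theorem, $G[K]$ contains, for each $i$, two disjoint paths
that start in $a$ and $b$ and meet $K_i$ precisely in their last vertices,
$a_i$ and $b_i$ respectively. Let $A_i\ni a$ and $B_i\ni b$ be the vertex sets
of these paths without their last vertices, and put
\[
J_i=\{j<\lambda\colon K_j\cap(A_i\cup B_i)\neq\emptyset\}.
\]
Then $J_i$ is finite and $i\notin J_i$. Apply Lemma~\ref{lem:delta} first to
the pairs $(A_i,B_i)$ and then, on the remaining indices, to the pairs
$(\{i\},J_i)$. This leaves a set $I$ of $\lambda$ indices such that
$A_i\cap B_j=\emptyset$ and $i\notin J_j$ for all $i,j\in I$. Hence the
connected sets
\[
A=\bigcup_{i\in I}A_i\qquad\text{and}\qquad B=\bigcup_{i\in I}B_i
\]
are disjoint from each other and from every $K_i$ with $i\in I$. With the parts
$(K_i,a_i,b_i)$ for $i\in I$, they form a $\lambda$--splitting.

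If $\kappa$ is regular, we are done. Otherwise let
$\lambda=\cf(\kappa)^+<\kappa$, and choose uncountable regular cardinals
$\lambda_i<\kappa$ for $i<\lambda$, not necessarily distinct, with supremum
$\kappa$. Take a $\lambda$--splitting of $(K,a,b)$, with sets $A$ and $B$. For
each $i<\lambda$, take a $\lambda_i$--splitting of its $i$th part, with sets
$A'_i$ and $B'_i$. Then $A\cup\bigcup_{i<\lambda}A'_i$ and
$B\cup\bigcup_{i<\lambda}B'_i$ are disjoint and connected. With the
$\sum_{i<\lambda}\lambda_i=\kappa$ parts of the second round, they form a
$\kappa$--splitting of $(K,a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assign a rooted core $(K_t,a_t,b_t)$ to every node $t$ of $T_\kappa$, by
recursion on the height of $t$. The root receives $V(G)$ with any two distinct
vertices. Given $(K_t,a_t,b_t)$, use Lemma~\ref{lem:split} to choose a
$\kappa$--splitting of it, with sets $A_t$ and $B_t$. Set one part aside and
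call its core $S_t$. Assign the other parts bijectively to the successors
of~$t$.

The connected sets $A_t$, $B_t$ and $S_t$ are disjoint subsets of $K_t$. They
avoid $K_s$ for every node $s$ strictly above $t$, and incomparable nodes have
disjoint cores. So all these sets, for all $t$, are pairwise disjoint.

If $s$ is a successor of $t$, then $a_s\in A_s$ has a neighbor in $A_t$, and
$b_s\in B_s$ has a neighbor in $B_t$. Moreover, $S_t$ sends edges to both $A_t$
and $B_t$. Consequently
\[
P=\bigcup_{t\in T_\kappa}(A_t\cup S_t)
\]
is connected and sends an edge to every $B_t$, while the sets $B_t$ form a
minor embedding of $T_\kappa$ in $G-P$. Taking $P$ as the branch set of the
apex, we obtain a $\TkStar$ minor of $G$. This contradicts the choice of $G$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DiestelForcing}
R.~Diestel, \emph{Forcing finite minors in sparse infinite graphs by
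large-degree assumptions}, arXiv:1209.5318 (2012).

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 6th ed., Graduate Texts in Mathematics 173,
Springer, 2025.

\bibitem{Dirac}
G.~A.~Dirac, \emph{Cardinal-determining subgraphs of infinite graphs},
Contributi del Centro Linceo Interdisciplinare di Scienze Matematiche e loro
Applicazioni \textbf{34} (1977), 3--14.

\bibitem{Halin}
R.~Halin, \emph{Simplicial decompositions of infinite graphs}, Ann. Discrete
Math. \textbf{3} (1978), 93--109.

\bibitem{Kunen}
K.~Kunen, \emph{Set Theory}, Studies in Logic 34, College Publications, London,
2011.

\bibitem{Kurkofka}
J.~Kurkofka, \emph{Every infinitely edge-connected graph contains the Farey
graph or $T_{\aleph_0}\ast t$ as a minor}, Math. Ann. \textbf{382} (2022),
1881--1900.

\bibitem{PRS}
M.~Pitz, L.~Real and R.~Schaut, \emph{The unavoidable minor in graphs of
uncountable edge-connectivity}, arXiv:2611.13390 (2026).

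\end{thebibliography}

\end{document}
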